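# The signature operator on Witt spaces from one Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albin, Leichtnam, Mazzeo and Piazza proved that the de Rham and signature operators of an adapted metric on a Witt space are essentially self-adjoint, with discrete spectrum and with domain in $\rho^{1-\varepsilon}L^2$. We give an elementary proof, which also covers rougher metrics. It rests on a Hardy inequality whose constant is stable under $C^0$ perturbations of the metric. We then give short derivations of their two other principal results: the construction of the signature classes, and the stratified homotopy invariance of higher signatures.

## 1. Statements

Let $\hat X$ be a smoothly stratified pseudomanifold of dimension $n$, with regular part $X$. Every singular point has a chart $B\times C(\hat Z)$ with coordinates $(y,r,z)$. Here $B\subset\mathbb R^b$ is a ball, and $C(\hat Z)$ is a truncated cone over a compact link of dimension $f$. We write $D=d+\delta$, and $L^2$ denotes the square-integrable forms on $X$.

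**Definition** (by induction on dimension). A smooth metric $g$ on $X$, together with a positive continuous function $\rho$, is *conic* if every singular point has a chart with the following property. For each $q\in B$ there are a Euclidean metric $e_q$ on $\mathbb R^b$ and a conic pair $(h_q,\rho_Z)$ on $\hat Z$ such that

$$|g-g_q|_{g_q}\le\omega(|y-q|+r),\qquad g_q=e_q+dr^2+r^2h_q,\qquad \rho\asymp r\rho_Z. \tag{1}$$

Here $\omega$ is nondecreasing and $\int_0^1\omega(s)\,ds/s<\infty$. The metric is *adapted* if each $(Z,h_q)$ is adapted and satisfies:

* **(G)** the spectrum of $d_{\max}+d_{\max}^*$ meets $(-1,1)$ at most in $0$;
* **(W)** if $f$ is even, the maximal $L^2$ cohomology $H^{f/2}_{(2)}(Z)$ vanishes.

This class contains all adapted iterated edge metrics of [ALMP], with $\rho$ the total boundary defining function. Those metrics have the form $g_B(y,r)+dr^2+r^2h(y,r)$ and are smooth in $(y,r)$, so (1) holds with $\omega(s)=Cs$. Cross terms from a connection contribute $O(r)$. A smooth factor $\lambda(y)^2$ in front of $dr^2+r^2h$ is removed by using $\lambda(y)r$ as the radial variable, again at cost $O(r)$.

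Conditions (G) and (W) are assumptions a) and b) of [ALMP, §5.4]. As there, (W) is the Witt condition by Cheeger's identification of $L^2$ and intersection cohomology [C1]. Imposing (G) on links of links is no extra assumption: (G) says that $\|du\|\ge\operatorname{dist}(u,\ker d)$, and this passes to uniform limits of metrics.

**Theorem A** (the main theorem, [ALMP, Theorem 1.1]). *Let $\hat X$ be compact and $g$ adapted. Let $\eth$ be $D$ or, if $X$ is oriented, the signature operator.*

1. *$\eth$ is essentially self-adjoint on $C_c^\infty(X)$.*
2. *For every $a\in(0,1)$, its domain lies in $\rho^aL^2\cap H^1_{\rm loc}$, which embeds compactly in $L^2$.*
3. *$\eth$ is Fredholm on its maximal domain.*
4. *$\eth$ has discrete spectrum of finite multiplicity.*

Put $A=C_r^*\Gamma$, and let $\beta:K_*(B\Gamma)\to K_*(A)$ be the assembly map.

**Theorem B** ([ALMP, Theorem 1.2]). *Let $\hat X$ be compact and oriented, and $g$ adapted. The signature operator defines a class $[\eth]\in K_n(\hat X)$, which is the same for all adapted iterated edge metrics.*

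*Let $V$ be the Mishchenko bundle of a map $\pi:\hat X\to B\Gamma$. Then the twisted operator $\eth_V$ defines an unbounded Kasparov $(\mathbb C,A)$-module, and*
$$\operatorname{Ind}\eth_V=[V]\otimes_{C(\hat X)\otimes A}([\eth]\otimes1_A)=\beta(\pi_*[\eth]).$$

Call a continuous map *stratified* if it sends each point into a stratum of the same codimension. Stratified homotopies are homotopies through such maps.

**Theorem C** ([ALMP, Theorem 10.1], without smoothness of the maps). *Let $\varphi:\hat X\to\hat Y$ be an orientation-preserving stratified homotopy equivalence of compact oriented smoothly stratified Witt spaces. Let $\pi:\hat Y\to B\Gamma$ be continuous. If $\beta$ is rationally injective, then*
$$(\pi\varphi)_*L_*(\hat X)=\pi_*L_*(\hat Y)\quad\text{in }H_*(B\Gamma;\mathbb Q).$$

### Previous proofs

Cheeger [C1, C2] developed the Hodge and spectral theory of these spaces using separation of variables and heat kernels. Theorem A is proved in [ALMP] using a uniform pseudodifferential calculus, inversion of normal operators with Bessel functions, and Mellin contour shifts. Albin and Gell-Redman [AG] later developed a full pseudodifferential approach.

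The most elementary earlier proof I know is that of Hartmann, Lesch and Vertman [HLV], which uses interpolation scales. Under a stronger spectral hypothesis, they show that the domain lies in $\rho L^2$. That conclusion cannot cover Theorem A: on a two-dimensional cone of any angle, the constant function is not in $\rho L^2$ near the tip. Jovanovic and Wang [JW] treat related twisted spin Dirac operators in codimension at least three.

Topological approaches to Theorem C are due to Friedman–McClure [FM] and Banagl–Laures–McClure [BLM].

### What is new

The proof of Theorem A (§§2–5) uses only integration by parts, partitions of unity, interior elliptic regularity, Rellich's lemma and basic Hilbert space theory. It includes the borderline cases and never differentiates the metric.

The key new step is Lemma 3. It exploits the fact that the form of $D$, namely $\langle du,w\rangle+\langle u,dw\rangle$, contains no derivative of the metric. As a result, we never have to compare the domains of different link operators.

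The rescaling and link decomposition in Lemma 2 are classical [C1, BS]. Anticommuting potentials and Agmon estimates with weight $r^{1/2}$ were used for Dirac operators on Euclidean domains by Nenciu, Nenciu and Obermeyer [NNO].

Theorems B and C are derived in §§6–7. No lemma of [ALMP] is used. Its results on bordism and on the symmetric signature are not treated here.

## 2. Preliminaries

Put $c(\xi)=\xi\wedge{}-\iota_\xi$. For a real function $\psi$,
$$D(\psi u)=\psi Du+c(d\psi)u,\qquad |c(d\psi)u|=|d\psi|\,|u|.$$
If $\sum\psi_j^2=1$, then $\sum\psi_jd\psi_j=0$. This gives the IMS localization formula
$$\sum|D(\psi_ju)|^2=|Du|^2+\sum|d\psi_j|^2|u|^2. \tag{2}$$
Fix a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(s-j)^2=1$. For $y\in\mathbb R^b$ put $\chi(y)=\prod\chi(y_i)$.

Suppose $r>0$, $|dr|\le2$ and $u\in C_c^\infty$. Since $\langle r\,du,\delta u\rangle=\langle dr\wedge du,u\rangle$, expanding $\|r^{1/2}Du\|^2$ gives
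$$\|r^{1/2}du\|^2\le\|r^{1/2}Du\|^2+4\|r^{1/2}du\|\,\|r^{-1/2}u\|.$$
Hence
$$\|r^{1/2}du\|\le\|r^{1/2}Du\|+4\|r^{-1/2}u\|. \tag{3}$$

Let $\mathcal D_{\max}=\{u\in L^2:Du\in L^2\}$, and let $\mathcal D_{\min}$ be the graph closure of $C_c^\infty(X)$. A *cutoff* is a compactly supported continuous function on $\hat X$ that is smooth on $X$ with bounded gradient. Cutoffs preserve both domains. Smooth functions of $(y,r)$ in charts provide partitions of unity by cutoffs. Supports are taken in $\hat X$.

**Lemma 1.** *Suppose $D$ is essentially self-adjoint with compact resolvent. Then $d_{\min}=d_{\max}$. The $L^2$ complex is the orthogonal sum of the finite-dimensional graded spaces $E_\mu=\ker(D^2-\mu^2)$, $\mu\ge0$, each preserved by $d$ and $\delta$. Its cohomology is $E_0$.*

*Proof.* On $C_c^\infty$ we have $\|Du\|^2=\|du\|^2+\|\delta u\|^2$. So the domain is $\{u:u,du,\delta u\in L^2\}$, and $E_\mu$ is graded. If $u\in E_\mu$, then $D\,du=\delta Du\in L^2$, so $du\in E_\mu$. Likewise $\delta u\in E_\mu$.

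For $u\in\operatorname{Dom}d_{\max}$ and $e\in E_\mu\subset\mathcal D_{\min}$, we have $\langle du,e\rangle=\langle u,\delta e\rangle$. Thus the projections onto the $E_\mu$ commute with $d_{\max}$, which gives $d_{\min}=d_{\max}$. Finally, $\mu^{-2}\delta$ contracts $E_\mu$ for $\mu>0$, with norm at most $1/\mu$. ∎

## 3. The induction

We allow noncompact adapted spaces. Call a point *good* if the following two statements hold.

**(I)** Every $u\in\mathcal D_{\max}$ supported sufficiently near the point lies in $\mathcal D_{\min}$.

**(II)** For each $a\in(0,1)$ there are a neighbourhood $W$ and constants $\eta,C>0$ such that
$$\|\rho^{-a}u\|\le C(\|D'u\|+\|u\|)\qquad\text{for all }u\in C_c^\infty(W\cap X).$$
Here $D'$ is the operator $d+\delta$ of any smooth metric $g'$ defined near $\operatorname{supp}u$ with $|g'-g|\le\eta$ on $\operatorname{supp}u$.

By a partition of unity, (I) and (II) hold for forms supported in any fixed compact set of good points.

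**If $\hat X$ is compact and all its points are good, then Theorem A holds.** Statement (I) is essential self-adjointness. Statement (II), with $g'=g$, extends to the domain by closure. With interior regularity, it embeds the domain continuously in $\rho^aL^2\cap H^1_{\rm loc}$.

A bounded set in this space has $L^2$ norm $O(\varepsilon^a)$ on $\{\rho<\varepsilon\}$. By Rellich's lemma it is precompact on the compact set $\{\rho\ge\varepsilon\}$. So the embedding in $L^2$ is compact, and assertions 3 and 4 follow.

For the signature operator, let $\tau$ be the Hodge star, normalized to be a unitary involution. If $n$ is even, the signature operator is $D$ graded by $\tau$. If $n$ is odd, $\tau$ commutes with $D$, and the signature operator is $\tau D$ up to conjugation by $i^{\deg}$. So the assertions for $D$ imply those for the signature operator.

It remains to prove that every point is good. We induct on the codimension of its stratum. Regular points are good by interior regularity.

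Fix a singular point $p$, of codimension $f+1$, and a chart as in (1). Assume that all points of codimension at most $f$, in all adapted spaces, are good. This assumption applies to:

* the points of the chart with $r>0$;
* each link $(\hat Z,h_q)$, which therefore satisfies Theorem A and Lemma 1;
* each model $\hat M=\mathbb R^b\times(0,\infty)\times\hat Z$, with metric $g_q$ and weight $r\rho_Z$.

The model is adapted because its links are those of $\hat Z$. Near a stratum of $\hat Z$ with radial variable $r'$, one uses the radial variable $rr'$, as in §1.

## 4. The Hardy inequality

Fix $q$ and choose linear coordinates in which $g_0:=g_q=|dy|^2+dr^2+r^2h$. Let $D_0$ be its operator on the regular part $M$.

**Lemma 2.** *For $u\in C_c^\infty(M)$,*
$$\|r^{1/2}D_0u\|\ge\tfrac12\|r^{-1/2}u\|.$$

*Proof.* Let $N$ be the form degree in the $Z$ directions. The map $U=r^{f/2-N}$ is unitary onto the $L^2$ forms of the product metric $|dy|^2+dr^2+h$. Write a subscript $E$ for operators in the Euclidean variables $(y,r)$. Then
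$$UdU^{-1}=d_E+r^{-1}\bigl(d_Z+(N-f/2)\,dr\wedge{}\bigr).$$
Adding the adjoint gives
$$UD_0U^{-1}=D_E+r^{-1}S,\qquad S=D_Z+(N-f/2)\hat c,\qquad\hat c=dr\wedge{}+\iota_{\partial_r}.$$
Both $D_Z$ and $\hat c$ anticommute with $c(dr)$ and all $c(dy_i)$, while $N$ commutes with them. So the symmetric operators $S$ and $T=r^{1/2}D_Er^{1/2}$ anticommute. For $w=r^{-1/2}Uu$ this gives
$$\|r^{1/2}D_0u\|^2=\|(T+S)w\|^2=\|Tw\|^2+\|Sw\|^2.$$

It suffices to show that $|S|\ge\frac12$. By Lemma 1, the forms on $Z$ split orthogonally into blocks of the two kinds below. After tensoring with $\Lambda^*\mathbb R^{b+1}$, each block is $S$-invariant.

*Harmonic $k$-forms.* Here $S^2=(k-f/2)^2\ge\frac14$, by (W).

*The span of $\phi$ and $d\phi$, where $\phi\in E_\mu$ is a coclosed $k$-form and $\mu>0$.* Here $\mu\ge1$, by (G). Put $m=k+\frac12-\frac f2$. On this block $N-f/2=m\pm\frac12$, so $S$ differs from $D_Z+m\hat c$ by an operator of norm $\frac12$. Since $D_Z$ and $\hat c$ anticommute, $(D_Z+m\hat c)^2=\mu^2+m^2\ge1$. Hence $|S|\ge\frac12$. ∎

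**Lemma 3.** *Let $u\in C_c^\infty(M)$, and let $g'$ be a smooth metric with $|g'-g_0|\le\eta\le\frac12$ on $\operatorname{supp}u$. Then*
$$\|r^{1/2}D'u\|\ge(\tfrac12-C\eta)\|r^{-1/2}u\|,$$
*where $C$ depends only on $n$. Either metric may be used for the norms.*

*Proof.* First we show that the forms $r^{1/2}D_0w$, with $w\in C_c^\infty(M)$, are dense in $L^2$. If $r^{-1/2}v\in L^2$ is orthogonal to them, then $D_0v=0$.

The hyperbolic metric $(|dy|^2+dr^2)/r^2$ is complete. So there are compactly supported functions $\psi_j(y,r)\to1$ with $r|d\psi_j|\le1/j$. By (I) on $\hat M$, the form $\psi_jv$ is a graph limit of test forms. Multiplying by a cutoff keeps their supports in a fixed compact subset of $\hat M$. Thus Lemma 2 applies to $\psi_jv$:
$$\tfrac12\|\psi_jr^{-1/2}v\|\le\bigl\|r^{1/2}|d\psi_j|\,v\bigr\|\le j^{-1}\|r^{-1/2}v\|.$$
Hence $v=0$, which proves density.

Now put $\alpha=\|r^{-1/2}u\|$ and $\gamma=\|r^{1/2}D'u\|$. Let $w\in C_c^\infty(M)$ satisfy $\|r^{1/2}D_0w\|=1$. Lemma 2, and (3) for each of the two metrics, give
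$$\|r^{-1/2}w\|\le2,\qquad\|r^{1/2}dw\|\le9,\qquad\|r^{1/2}du\|\le C(\alpha+\gamma).$$
Compare the identities
$$\langle u,D_0w\rangle_{g_0}=\langle du,w\rangle_{g_0}+\langle u,dw\rangle_{g_0},$$
$$\langle D'u,w\rangle_{g'}=\langle du,w\rangle_{g'}+\langle u,dw\rangle_{g'}.$$
Their right sides differ by at most
$$C\eta\int\bigl(|du||w|+|u||dw|\bigr)\le C\eta(\alpha+\gamma).$$
Hence $|\langle r^{-1/2}u,r^{1/2}D_0w\rangle|\le2\gamma+C\eta(\alpha+\gamma)$. Taking the supremum over $w$ and using density, we get $\alpha\le2\gamma+C\eta(\alpha+\gamma)$. This is the claim. ∎

## 5. The point $p$ is good

### Proof of (I)

**Step 1: a Hardy inequality for $g$.** Work in a small neighbourhood $W$ of $p$. Put $t=|\log r|$, $\ell_k=\exp(-2^{k-2})$ and
$$\psi_{km}=\chi(\log_2t-k)\,\chi(y/\ell_k-m),\qquad k\in\mathbb Z,\ m\in\mathbb Z^b.$$
Then $\sum\psi_{km}^2=1$, and $r^{1/2}\le\ell_k\le r^{1/8}$ on $\operatorname{supp}\psi_{km}$. It follows that
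$$r^2\sum|d\psi_{km}|^2\le C(t^{-2}+r)\le Ct^{-2}.$$
By (1), on $W\cap\operatorname{supp}\psi_{km}$ the metric $g$ is within $\omega(C\ell_k)\le\omega(Cr^{1/8})$ of a single model $g_q$.

Let $v\in C_c^\infty(W\cap X)$. Apply Lemma 3 to each $\psi_{km}v$, square, and sum using (2). The result is
$$\int r|Dv|^2\ge\int\bigl(\tfrac14-\kappa(r)\bigr)\frac{|v|^2}r,\qquad\kappa(r)=C\bigl(\omega(Cr^{1/8})+|\log r|^{-2}\bigr). \tag{4}$$
Note that $\int_0\kappa\,dr/r<\infty$. Enlarging $C$ and shrinking $W$, we may assume that $|dr|^2\le1+\kappa$, $\kappa\le\frac18$ and $r<1$ on $W$.

**Step 2: extension of (4).** Let $\theta_j=\theta(jr)$, where $\theta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Then
$$r|d\theta_j|\le C\,\mathbf 1_{\{r\le2/j\}}. \tag{5}$$
Suppose $v$ has compact support in $W$, and that $r^{-1/2}v$ and $r^{1/2}Dv$ lie in $L^2$. By induction $\theta_jv\in\mathcal D_{\min}$, so (4) holds for $\theta_jv$. By (5) and dominated convergence, (4) holds for $v$.

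**Step 3: decay.** Let $u\in\mathcal D_{\max}$ have compact support in $W$. For small $\varepsilon>0$, put $\sigma=\frac12-2\kappa$ on $r<\varepsilon$ and $\sigma=0$ on $r\ge\varepsilon$. Define $\phi(r)$ by
$$r\phi'=\sigma\phi,\qquad\phi(\varepsilon)=1.$$
Then $0<\phi\le1$. Also $\phi=O(r^{1/2})$, because $\int_0\kappa\,dr/r<\infty$. So Step 2 applies to $v=\phi u$, for which
$$r^{1/2}Dv=r^{1/2}\phi\,Du+\sigma\,c(dr)\,r^{-1/2}v.$$
Inequality (4) gives
$$\int\bigl(\tfrac14-\kappa-\sigma^2|dr|^2\bigr)\frac{|v|^2}r\le\|Du\|^2+2\|Du\|\,\|u\|.$$
For $r<\varepsilon$ the bracket is nonnegative, since
$$\sigma^2|dr|^2\le\tfrac14(1-4\kappa)^2(1+\kappa)\le\tfrac14-\kappa.$$
For $r\ge\varepsilon$ the bracket is at least $\frac18$, and $v=u$. Letting $\varepsilon\to0$ yields $r^{-1/2}u\in L^2$.

**Step 4: no boundary term.** Let $w\in\mathcal D_{\max}$. We claim that $\langle Du,w\rangle=\langle u,Dw\rangle$. After multiplying $w$ by a cutoff equal to $1$ near $\operatorname{supp}u$, we may apply Step 3 to $w$ as well.

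Since $\theta_ju\in\mathcal D_{\min}$, estimate (5) gives
$$|\langle\theta_jDu,w\rangle-\langle\theta_ju,Dw\rangle|\le C\int_{r\le2/j}\frac{|u||w|}r\longrightarrow0.$$
This proves the claim. So $u$ lies in the domain of $(D_{\max})^*=D_{\min}$, which is (I).

### Proof of (II)

Let $g_0$ be the model at $p$. If $W$ is small and $g'$ is $\eta$-close to $g$, then $g'$ is $3\eta$-close to $g_0$. Apply Lemma 3 to $r^{1/2-a}u$:
$$\bigl(\tfrac12-|\tfrac12-a|-C\eta\bigr)\|r^{-a}u\|\le\|r^{1-a}D'u\|. \tag{6}$$
Since $0<a<1$, the coefficient is positive for small $\eta$.

By induction, (II) holds on the compact set $K=\{|y_i|\le1,\ \frac12\le r\le2\}\times\hat Z$ of $\hat M$. The map $(y,r)\mapsto2^k(y+m,r)$ multiplies $g_0$ by $4^k$ and $r\rho_Z$ by $2^k$. Multiplying a metric by $4^k$ divides its operator by $2^k$, after conjugation by $2^{k\deg}$. So, for small $\eta$, test forms $v$ supported in any image of $K$ satisfy
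$$\|\rho^{-a}v\|\le C\bigl(\|r^{1-a}D'v\|+\|r^{-a}v\|\bigr),$$
with constants independent of $k$ and $m$.

Apply this to $v=\chi(\log_2r-k)\,\chi(2^{-k}y-m)\,u$, square, and sum using (2). The squared gradients of these cutoffs sum to $O(r^{-2})$, so the same inequality holds for $u$. Together with (6) and $r<1$, it gives $\|\rho^{-a}u\|\le C\|D'u\|$.

Thus $p$ is good, and **Theorem A is proved.** ∎

*Remark.* The integrability of $\omega$ cannot be dropped. Take $g=dr^2+r^2(1-1/|\log r|)^{-2}d\theta^2$ near $r=0$. Then $\zeta=r|\log r|e^{i\theta}$ is a holomorphic coordinate. The form $u=\zeta^{-1}(1+i\,\mathrm{vol})$ is square-integrable and satisfies $Du=0$, but $du\notin L^2$.

## 6. Proof of Theorem B

Cutoffs are dense in $C(\hat X)$, preserve the domain, and have bounded commutators with $\eth$. So Theorem A gives an unbounded Fredholm module, and hence the class $[\eth]$.

**Independence of the metric** (compare Hilsum [H]). By (1) and induction, any two iterated edge metrics on $\hat X$ are quasi-isometric. Join two adapted ones by the straight line $g_t$, which need not consist of adapted metrics.

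The closed operator $d=d_{\min}=d_{\max}$ does not depend on $t$. Put $D_t=d+d^{*_t}$. This operator is self-adjoint, and its domain $\{u:u,du,\delta_tu\in L^2\}$ is preserved by $\tau_t$ and by cutoffs.

By Lemma 1, $d$ has closed range. On that range it has the compact right inverse $G=\bigoplus_{\mu>0}\mu^{-2}\delta$, formed at $t=0$. Let $P_t$ and $Q_t$ be the $g_t$-orthogonal projections onto the fixed subspaces $\ker d$ and $\operatorname{ran}d$. They are norm-continuous, and $P_t-Q_t$ is the finite-rank projection onto $\ker D_t$.

Put $G_t=(1-P_t)GQ_t$. Then $R_t=G_t+G_t^{*_t}$ inverts $D_t$ on the complement of its kernel. Therefore
$$(D_t+i)^{-1}=R_t(1+iR_t)^{-1}-i(P_t-Q_t)$$
is compact and norm-continuous. In odd dimensions, use $\tau_tD_t$ and $\tau_tR_t$. The commutators $c_t(d\psi)$ with cutoffs are also norm-continuous. So the family is an unbounded Kasparov $(C(\hat X),C[0,1])$-module, and its two endpoint classes agree.

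**Twisting.** Choose cutoffs with $\sum_{i=1}^k\psi_i^2=1$, subordinate to flat trivializations of $V$. The map $Ju=(\psi_iu)_i$ embeds the Hilbert module $\mathcal E$ of $V$-valued $L^2$ forms isometrically in $L^2\hat\otimes A^k$. Its range projection is $P=(\psi_i\psi_j\gamma_{ij})$, where the $\gamma_{ij}$ are the locally constant transition functions.

The operator $\mathbf D=\eth\otimes1$ is diagonal in an eigenbasis of $\eth$. So it is regular and self-adjoint, has compact resolvent, and has the test forms as a core.

The commutator $[\mathbf D,P]$ is bounded. Hence $P\mathbf DP+(1-P)\mathbf D(1-P)$ is a bounded self-adjoint perturbation of $\mathbf D$, and has the same properties. Since $\sum\psi_id\psi_i=0$, we have $J^*\mathbf DJ=\eth_V$ on test forms. Thus the closure of $\eth_V$ is regular and self-adjoint, with compact resolvent.

The compression $P\mathbf DP$ is the standard representative of the Kasparov product of $[P]=[V]$ with $[\mathbf D]$; see [Bl, §18]. By definition of the assembly map, this product is $\beta(\pi_*[\eth])$. ∎

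The same compression, applied to $d\otimes1$ and $\delta\otimes1$, shows that the closures of $d_V$ and $\delta_V$ are regular and mutually adjoint.

## 7. Proof of Theorem C

We first make two reductions.

*Adapted metrics exist.* Start with any iterated edge metric and treat the strata in order of increasing codimension. Near each stratum, multiply the corresponding radial term $dr^2$ by a function of $r$ that equals a large constant near $0$ and equals $1$ outside the tube. This shrinks the links of that stratum and leaves the earlier links unchanged. The link metrics along a stratum are uniformly quasi-isometric, and $d$ has closed range on them by [C1]. So (G) holds if the constant is large.

*We may assume $n$ is even.* Otherwise multiply by $S^1$. We have $L_*(\hat X\times S^1)=L_*(\hat X)\times[S^1]$, and the assembly map of $\Gamma\times\mathbb Z$ is the sum of that of $\Gamma$ and its shift.

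Write $V$ for the Mishchenko local system on either space. Let $C_X\subset\mathcal E_X$ be the domain of the closed operator $d=d_V$. It is a Hilbert module in the graph norm. Put $Q_X(u,v)=\int_Xu^*\wedge v$, and similarly for $Y$. Let $\mathcal L_X$ be the complex of fine sheaves on $\hat X$ of real forms $u$ such that $u$ and $du$ are locally $L^2$.

Besides standard sheaf theory [Bo, Ch. V], we use three published results. The proof in [ALMP] relies on the same sources.

**(P)** *Cheeger's Poincaré lemma* ([C1]; see also [Be]). Chart neighbourhoods have finite-dimensional $L^2$ cohomology, and $\mathcal L_X$ is the middle-perversity intersection complex. Thus it resolves $\mathbb R$ on $X$. If $i$ is the inclusion of the singular strata of codimension $\nu$, and $m=\lfloor\nu/2\rfloor-1$, then
$$\mathcal H^j(i^*\mathcal L_X)=0\quad(j>m),\qquad\mathcal H^j(i^!\mathcal L_X)=0\quad(j\le m+1). \tag{7}$$

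**(HS)** *Hilsum–Skandalis* [HS, Lemma 2.1]. Let $T:\mathcal E_Y\to\mathcal E_X$ be adjointable of degree zero, and suppose it restricts to a quasi-isomorphism $C_Y\to C_X$. Let $T'$ be its adjoint for the forms $Q$. If $1-T'T=dy+yd$ for an adjointable $y$ preserving $C_Y$, then the two signature index classes agree. (The involution required in that lemma is $(-1)^{\deg}$.)

**(L)** *Cheeger, Moscovici–Wu* [C2, MW]. The components of $\operatorname{ch}[\eth]$ are those of $L_*(\hat X)$, up to nonzero normalizing constants depending only on the degree and on $n$.

By Theorem B, (L) and the rational injectivity of $\beta$, it suffices to construct $T$ as in (HS). We first construct a purely algebraic chain map, and then make it bounded.

For an $A$-sesquilinear form $B$ on a complex, put $\partial B(u,v)=B(du,v)+(-1)^{|u|}B(u,dv)$. Call two forms *equivalent* if they differ by some $\partial B$. By Stokes' theorem, $\partial Q=0$. Consequently, chain maps with $\Phi-\Psi=dh+hd$ satisfy
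$$\Phi^*Q-\Psi^*Q=\partial B,\qquad B(u,v)=Q(hu,\Phi v)+(-1)^{|u|}Q(\Psi u,hv). \tag{8}$$

**Step 1: pullback.** We use the uniqueness argument of Goresky and MacPherson [GM]. The complex $\varphi^*\mathcal L_Y$ satisfies the first condition in (7). Therefore, in the derived category,
$$\operatorname{Hom}(i^*\varphi^*\mathcal L_Y,\ i^!\mathcal L_X[j])=0\qquad(j=0,1).$$
Adding the strata one codimension at a time, we see that the identity of $\mathbb R_X$ extends uniquely to a morphism $\varphi^\sharp:\varphi^*\mathcal L_Y\to\mathcal L_X$.

By uniqueness, this construction respects composition. It also applies to stratified homotopies, since $\mathrm{pr}^*\mathcal L_X$ satisfies (7) on $\hat X\times\mathbb R$. Restriction from $\hat X\times\mathbb R$ to any slice is an isomorphism on cohomology with local coefficients. So a map stratified homotopic to the identity induces isomorphisms for all local coefficients. Applying this to both composites of $\varphi$ with its homotopy inverse, we find that $\varphi^\sharp$ induces an isomorphism
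$$H^*(\hat Y;\mathcal L_Y\otimes V)\to H^*(\hat X;\mathcal L_X\otimes V).$$

These groups are the cohomology of $C_Y$ and $C_X$. Indeed, $\mathcal L_X\otimes V$ maps to the fine sheaf of forms that lie locally in $C_X$. On stalks, this map is a direct limit of maps $C(U)\otimes A\to C(U)\hat\otimes A$, where $C(U)$ is the maximal $L^2$ complex of a chart neighbourhood. By (P), $C(U)$ is the sum of a finite-dimensional complex and a boundedly contractible one. So these maps are quasi-isomorphisms.

Choose an injective resolution $\varphi_*\mathcal L_X\to I$, and represent the adjoint of $\varphi^\sharp$ by a chain map $\mathcal L_Y\to I$. Let $F$ be the cone of the difference map $\mathcal L_Y\oplus\varphi_*\mathcal L_X\to I$, shifted by $-1$. It is a complex of soft sheaves with projections
$$\mathcal L_Y\xleftarrow{\ p\ }F\xrightarrow{\ q\ }\varphi_*\mathcal L_X,$$
and $p$ is a quasi-isomorphism. Let $E$ be the complex of global sections of $F\otimes V$. We have obtained $A$-linear quasi-isomorphisms $p:E\to C_Y$ and $q:E\to C_X$.

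**Step 2: $p^*Q_Y$ and $q^*Q_X$ are equivalent.** On global sections of the soft complex $F\otimes F$, define functionals
$$t_Y(a\otimes b)=\int_Ypa\wedge pb,\qquad t_X(a\otimes b)=\int_Xqa\wedge qb.$$
They vanish on coboundaries, because $d_{\min}=d_{\max}$.

On a stratum of codimension $\nu$, the cohomology sheaves of $F\otimes F$ vanish above degree $2m\le\nu-2$. The stratum has dimension $n-\nu$. Hence the cohomology of $F\otimes F$ on the singular set vanishes above degree $n-2$, and
$$H^n(\hat Y;F\otimes F)=H^n_c(Y;\mathbb R).$$
On this group $t_Y$ is $\int_Y$ and $t_X$ is $\int_X\varphi^*$, since $\varphi^\sharp$ is the identity on constants. These agree, because $\varphi:X\to Y$ is a proper orientation-preserving homotopy equivalence. So $t_X-t_Y=\lambda\circ d$ for some linear functional $\lambda$.

The inner product of $V$ pairs $u,v\in E$ to a global section $\{u,v\}$ of $F\otimes F\otimes A$. Since $\hat Y$ is compact, global sections commute with $\otimes A$. Then $B(u,v)=(\lambda\otimes1)\{u,v\}$ satisfies $q^*Q_X-p^*Q_Y=\partial B$.

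**Step 3: a finite-rank map.** "Finite rank" means of the form $\sum_{i=1}^k\xi_i\langle\zeta_i,\cdot\rangle$. We claim there is an adjointable $h:\mathcal E_Y\to C_Y$ such that $\Theta=1-dh-hd$ extends to a finite-rank map $\mathcal E_Y\to C_Y$.

By §6, $R=(1+D_V^2)^{-1}:\mathcal E_Y\to C_Y$ is compact. With $H=\delta R$, we have $dH+Hd=1-R$ on $C_Y$. We improve $H$ by descending induction on the degree, writing $\equiv$ for equality modulo finite-rank operators on $C_Y$.

Suppose $dH+Hd\equiv1$ in degrees above $k$. In degree $k$, write $dH_k+H_{k+1}d\equiv U$, with $U-1$ compact and of norm less than $1$. Then $dU\equiv dH_{k+1}d\equiv d$, so $dU^{-1}\equiv d$. Hence
$$dH_kU^{-1}+H_{k+1}d\equiv1.$$
Replace $H_k$ by $H_kU^{-1}$, which is a compact change, and continue. At the end, $h=\delta R+HR$ and $\Theta=(1-dH-Hd)R$ have the required properties.

It follows that every $A$-linear chain map $\Psi$ from $C_Y$ to an acyclic complex is null-homotopic. Indeed, suppose $\Psi$ vanishes above degree $k$. Then it sends $C_Y^k$ into boundaries. Since $\Theta$ has finite rank, $\Psi\Theta=ds$ on $C_Y^k$ for some $A$-linear $s$, which we extend by zero to the other degrees. So $\Psi$ is homotopic to $\Psi\Theta-ds-sd$, which vanishes above degree $k-1$.

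Apply this to the inclusion of $C_Y$ in the cone of $p:E\to C_Y$. We obtain a chain map $\sigma:C_Y\to E$ with $p\sigma$ homotopic to the identity.

**Step 4: conclusion.** The map $\Phi=q\sigma:C_Y\to C_X$ is a quasi-isomorphism. By Step 2 and (8), $Q_Y-\Phi^*Q_X=\partial B$ for some $B$.

Put $T=\Phi\Theta$. It is a quasi-isomorphism, and it has finite rank, so it is adjointable. Moreover
$$Q_Y-T^*Q_X=(Q_Y-\Theta^*Q_Y)+\partial(\Theta^*B),$$
where the stars denote pullback of forms. The form $\Theta^*B$ is given by a finite-rank operator. By (8) and Step 3, the first term is $\partial$ of a form given by an adjointable operator.

Thus the right side is $\partial$ of $(-1)^{|u|}Q_Y(u,yv)$ for some adjointable $y$. Testing against $u\in C_c^\infty$ shows that, for $v\in C_Y$,
$$d(yv)=(1-T'T)v-y\,dv$$
in the weak sense. Since $d_V=\delta_V^*$, we conclude that $yv\in C_Y$ and $1-T'T=dy+yd$. So (HS) applies, and Theorem C follows. ∎
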